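\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{a4wide}
\usepackage{hyperref}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{obs}[equation]{Observation}
\numberwithin{equation}{section}

\DeclareMathOperator{\mad}{mad}
\DeclareMathOperator{\diam}{diam}

\title[Decomposing Graphs Into Pseudoforests by Counting Tokens]{Decomposing Graphs Into Pseudoforests by Counting Tokens}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that, for all $k$ and $d$, a graph with maximum average degree at most $2k+\frac{2d}{d+k+1}$ decomposes into $k$ pseudoforests and a forest whose components have at most $d$ edges. The proof rounds a fractional orientation and rests on a single counting inequality.
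\end{abstract}

\maketitle

\section{Introduction}

Graphs in this paper are finite and loopless, and parallel edges are allowed. We write $v(G)$ and $e(G)$ for the numbers of vertices and edges of $G$. In an oriented graph, $(u,v)$ is an arc with tail $u$, and $d^{+}(u)$ is the out-degree of $u$. A \textit{decomposition} of $G$ is a family of subgraphs whose edge sets partition $E(G)$, and a \textit{pseudoforest} is a graph with at most one cycle in each component.

The problem we study comes from forests. Nash-Williams \cite{NW} proved that $G$ decomposes into $k$ forests exactly when its \textit{fractional arboricity}, the maximum of $e(H)/(v(H)-1)$ over subgraphs $H$ with $v(H)>1$, is at most $k$. Montassier, Ossona de Mendez, Raspaud and Zhu \cite{MORZ} conjectured that fractional arboricity at most $k+\frac{d}{d+k+1}$ yields a decomposition into $k+1$ forests, the last of which has maximum degree at most $d$. This is now the Nine Dragon Tree Theorem of Jiang and Yang \cite{JY}. The Strong Nine Dragon Tree Conjecture, also from \cite{MORZ}, asks for at most $d$ edges in each component of the last forest. Mies and Moore \cite{MM} proved it for $d\leq 2(k+1)$.

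For pseudoforests, the relevant parameter is the \textit{maximum average degree}
\[\mad(G)=\max_{H\subseteq G,\ v(H)\geq 1}\frac{2e(H)}{v(H)},\]
and the starting point is the following classical theorem.

\begin{thm}[Hakimi's Theorem \cite{Hakimi}]
\label{hakimi}
Let $p$ be a non-negative integer. If $\mad(G)\leq 2p$, then $G$ has an orientation with all out-degrees at most $p$.
\end{thm}

This is the only outside result we use, and it is immediate from Hall's Theorem. Indeed, give each vertex $p$ slots. Any $m$ edges have at least $m$ slots at their ends, so the edges can be matched to distinct incident slots, and we orient each edge away from its slot. Orientations give pseudoforests in a well-known way.

\begin{obs}
\label{pseudo}
A graph oriented with all out-degrees at most $k$ decomposes into $k$ pseudoforests.
\end{obs}

\begin{proof}
Give the arcs leaving each vertex distinct labels from $\{1,\ldots,k\}$. A component of a label class has no more edges than vertices, so it has at most one cycle.
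\end{proof}

Fan, Li, Song and Yang \cite{FLSY} proved the pseudoforest version of the Nine Dragon Tree Theorem, and showed that its density bound is sharp. Grout and Moore obtained the strong version, first for $d\leq 2k+2$ \cite{GM1} and then for all $d$ \cite{GM2}. Mies, Moore and Smith-Roberge \cite{MMS} showed that the special pseudoforest can be chosen acyclic, with components of small diameter. We give a new proof of the following form of these results, which contains the main theorems of \cite{GM1} and \cite{GM2}.

\begin{thm}[\cite{GM1,GM2,MMS}]
\label{main}
Let $k$ and $d$ be non-negative integers, and let $G$ be a graph with $\mad(G)\leq 2k+\frac{2d}{d+k+1}$. Then $G$ decomposes into $k$ pseudoforests and a forest $F$ such that each component of $F$ has at most $d$ edges.
\end{thm}

The proofs in \cite{GM1,GM2,MMS} start from a vertex-minimal counterexample. They choose a decomposition that is extremal for several criteria, the last being a lexicographic order on the components reachable from a bad component. A case analysis of edge exchanges then shows that the reachable subgraph is too dense. The proof here is instead a direct construction, with no minimal counterexample, no ordering of components and no exchange lemmas.

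Here is the plan of Section 2. We divide each edge between its two ends so that no vertex receives too much, and so that the edges which are really divided form a forest. Rooting this forest orients $G$ and singles out a red subforest. One count shows that a red tree exceeds $d$ edges by no more than the unused out-degree of its sink, and the sink spends that out-degree to remove the excess. In Section 3, which is not needed for Theorem \ref{main}, we show that the same count also gives all the diameter bounds of \cite{MMS}.

The first step, Lemma \ref{forest}, is standard. Rounding a fractional assignment with sparse support goes back at least to Lenstra, Shmoys and Tardos \cite{LST}. For orientations, shifting weight around cycles is used by Ebenlendr, Kr\v{c}\'al and Sgall \cite{EKS} and by Christiansen and Rotenberg \cite{CR}. Closest in method is the work of Christoph, Martinsson, Steiner and Wigderson \cite{CMSW}, who use a carefully chosen fractional orientation to select a pseudoforest in a different decomposition problem. We borrow the word ``allocation'' from them, and the red and blue colours from \cite{GM1}. To our knowledge, what is new is the count in Lemma \ref{count} and its use to bound the components.

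\section{Constructing the decomposition}

Let $k$, $d$ and $G$ be as in Theorem \ref{main}, and put $N=k+d+1$. Since $kN+d=(k+1)(N-1)$, the hypothesis says that
\[N\cdot\mad(G)\leq 2(k+1)(N-1).\]
The proof has four parts: we pick an allocation, colour the edges, count, and trim the red trees.

\subsection{Picking the allocation}

\begin{definition}
Give each edge of $G$ its own $N$ tokens. An \textit{allocation} hands each token to one of the two ends of its edge, so that every vertex holds at most $(k+1)(N-1)$ tokens in total. A vertex \textit{owns} an edge if it holds all $N$ of its tokens. An edge with no owner is \textit{shared}.
\end{definition}

\begin{lemma}
\label{forest}
There is an allocation in which the shared edges form a forest.
\end{lemma}

\begin{proof}
Replace each edge by $N$ parallel copies, one for each token. By Theorem \ref{hakimi}, the resulting graph has an orientation with out-degrees at most $(k+1)(N-1)$. Handing each token to the tail of its copy gives an allocation.

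Take an allocation with as few shared edges as possible, and suppose that they contain a cycle, possibly of length two. Go once around the cycle, and on each edge move one token from its first end to its second. Every vertex holds as many tokens as before. Repeating this until some edge of the cycle has an owner reduces the number of shared edges, a contradiction.
\end{proof}

\subsection{Colouring the edges}

Fix such an allocation, and root each tree of shared edges arbitrarily. Orient the shared edges towards the roots, and orient every other edge away from its owner. From now on, $d^{+}$ refers to this orientation.

Let $t(v)$ be the number of tokens that $v$ holds from the arcs leaving $v$. The vertex $v$ owns all of these arcs except at most one, and it holds at least one token from each of them. Therefore
\begin{equation}
\label{tokens}
t(v)>(d^{+}(v)-1)N,
\end{equation}
which is also true when $d^{+}(v)=0$.

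No vertex can own $k+1$ edges, as it would hold $(k+1)N$ tokens. Hence $d^{+}(v)\leq k+1$ for all $v$, and a vertex of out-degree $k+1$ has exactly one shared outgoing arc. For each vertex of out-degree $k+1$, colour this arc red. Colour all other arcs blue. Then at most $k$ blue arcs leave each vertex.

The red arcs form a forest, which we regard as spanning $V(G)$, and at most one of them leaves each vertex. So each red component is a tree directed towards one vertex, its \textit{sink}. The sinks are exactly the vertices of out-degree at most $k$.

\begin{definition}
For $v\in V(G)$, let $T_{v}$ be the red tree formed by $v$ and all vertices that have a directed red path to $v$.
\end{definition}

\subsection{The key lemma}

\begin{lemma}
\label{count}
Every vertex $v$ satisfies
\begin{equation}
\label{key}
(k+1)\,e(T_{v})+t(v)\leq (k+1)(k+d).
\end{equation}
In particular, $e(T_{v})\leq d+k-d^{+}(v)$.
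\end{lemma}

\begin{proof}
Let $m=e(T_{v})$. We count the tokens held by the $m+1$ vertices of $T_{v}$. Each of the $m$ vertices other than $v$ has $k+1$ outgoing arcs: it owns $k$ of them, and the last is a red arc with both ends in $T_{v}$. So all $N$ tokens of each of these $(k+1)m$ arcs are held in $T_{v}$. The arcs leaving $v$ contribute another $t(v)$ tokens. Thus
\[(k+1)mN+t(v)\leq (m+1)(k+1)(N-1),\]
which simplifies to \eqref{key}.

Since $N\geq k+1$, inequality \eqref{tokens} gives $t(v)>(d^{+}(v)-1)(k+1)$; for $d^{+}(v)=0$ this is trivial. Substituting in \eqref{key}, we get $m+d^{+}(v)-1<k+d$, and both sides are integers.
\end{proof}

\subsection{Trimming the red trees}

\begin{proof}[Proof of Theorem \ref{main}]
At each sink $r$, choose $k-d^{+}(r)$ of the red arcs entering $r$, or all of them if there are fewer. Reverse the chosen arcs and colour them blue. Only sinks gain outgoing blue arcs, and each sink ends with at most $k$. By Observation \ref{pseudo}, the blue edges decompose into $k$ pseudoforests.

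Let $F$ be the forest of edges that are still red. It has two kinds of components, and Lemma \ref{count} bounds both. A chosen arc $(u,r)$ cuts off the component $T_{u}$, which has at most $d-1$ edges because $d^{+}(u)=k+1$. The component containing a sink $r$ is either the single vertex $r$, or has at most
\[e(T_{r})-(k-d^{+}(r))\leq d\]
edges. This completes the proof.
\end{proof}

\section{Bounding the diameters}

The arcs chosen in the last step were arbitrary. Cutting off the largest trees recovers the full upper bound theorem of Mies, Moore and Smith-Roberge.

\begin{thm}[\cite{MMS}]
\label{diameter}
Let $k,d\geq 1$ and $\ell=\lfloor\frac{d-1}{k+1}\rfloor$. In Theorem \ref{main}, the forest $F$ can be chosen so that every component $K$ also satisfies the following.
\begin{enumerate}[(i)]
\item $\diam(K)\leq 2\ell+2$.
\item If $d\equiv 1 \pmod{k+1}$, then $\diam(K)\leq 2\ell+1$.
\item If $z\geq 0$ is an integer and $e(K)>d-z(k-1)$, then $\diam(K)\leq 2z$.
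\end{enumerate}
\end{thm}

\begin{proof}
If $u$ is not a sink, then $t(u)\geq kN+1$ by \eqref{tokens}. So \eqref{key} gives $(k+1)e(T_{u})\leq d-1$, that is, $e(T_{u})\leq\ell$. When trimming at a sink $r$, choose the red arcs $(u,r)$ with $e(T_{u})$ largest. We claim that for each component $K$ of $F$ and each integer $z\geq 0$,
\begin{equation}
\label{claim}
\diam(K)>2z \quad\text{implies}\quad z\leq\ell \ \text{ and }\ e(K)\leq d-z(k-1).
\end{equation}

Suppose $\diam(K)>2z$. If $K$ is a tree $T_{u}$ that was cut off, then $z\leq e(K)\leq\ell$, and $d-z(k-1)\geq d-\ell(k-1)\geq 2\ell+1>e(K)$.

Otherwise $K$ contains a sink $r$; let $b=d^{+}(r)$. Some vertex of $K$ is at distance more than $z$ from $r$, so some arc $(u,r)$ with $e(T_{u})\geq z$ stayed red. Hence $z\leq\ell$, and so $(k+1)(z+1)\leq N$. Now \eqref{tokens} gives $t(r)>(b-1)(k+1)(z+1)$, again trivially if $b=0$, and \eqref{key} yields
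\[e(T_{r})\leq k+d-1-(b-1)(z+1).\]
As $(u,r)$ stayed red, exactly $k-b$ arcs were chosen at $r$, and each removed at least $z+1$ edges from the component of $r$. Therefore $e(K)\leq k+d-1-(k-1)(z+1)=d-z(k-1)$, proving \eqref{claim}.

Statement (iii) is immediate from \eqref{claim}, and (i) follows by taking $z=\ell+1$. Finally, if $\diam(K)=2\ell+2$, then taking $z=\ell$ gives $2\ell+2\leq e(K)\leq d-\ell(k-1)$, so $d\geq\ell(k+1)+2$. But $d=\ell(k+1)+1$ when $d\equiv 1\pmod{k+1}$. This proves (ii).
\end{proof}

\end{document}
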